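# Drell-Yan production in universal theories to all orders in the SMEFT expansion

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Drell-Yan production in universal theories without truncating the SMEFT expansion. We work at tree level in the light fields and assume analyticity, crossing, unitarity and standard high-energy bounds. We show that if the dimension-eight four-fermion operators with two derivatives are universal, then the four-fermion contact amplitudes are universal at every dimension, including dimension six. Only spin-one states coupled to the Standard Model gauge currents can contribute. The result is stable: the all-orders sum of the higher Drell-Yan partial waves is bounded linearly by the non-universal dimension-eight coefficients. Positivity of the oblique parameters, previously derived from assumptions on the ultraviolet theory, thus follows from the low-energy definition of universality. We then prove that the flat direction of the dimension-eight fit lies outside the allowed region. For any parton densities, the interference term bounds $Y$ within a factor 1.71 of its one-parameter value, with all other oblique parameters free. Imposing the allowed region on the published fit shortens all eight intervals, by factors between 1.6 and 7.

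## I. Introduction

High-mass lepton pairs are among the most precise probes of heavy new physics at the LHC. Their neutral-current (NC) and charged-current (CC) Drell-Yan (DY) distributions are usually interpreted in the Standard Model effective field theory (SMEFT). The parameter space is manageable for universal theories, whose low-energy effects can be written with bosonic operators alone [1]. At dimension six the DY tails then measure two oblique parameters, $W$ and $Y$ [2].

Corbett et al. [3] extended the analysis to $\mathcal O(\Lambda^{-4})$ using the universal basis (USMEFT) of Ref. [4]. They found eight testable parameters, $\widehat S,\widehat T,\widehat U,W,Y,X,W',Y'$, and fitted them as independent quantities. A nearly flat direction in the $(Y,X)$ plane weakens their upper limit on $Y$ from $3.7\times10^{-4}$ to $1.3\times10^{-2}$. Truncation effects have also been examined in specific models [5] and described by nuisance parameters [6].

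General principles restrict the oblique parameters. Spectral representations give $W,Y\ge0$ [7] and control the convergence of the expansion [8]. The closest result to ours is that of McCullough, Riembau and Ricci [9], who obtained the full set of matrix moment inequalities, including $X^2\le WY$. They assume that the heavy sector reaches the light fermions only through weakly gauged symmetries. CMS now imposes $W,Y\ge0$ in its dilepton fit [10].

Scattering amplitudes avoid such ultraviolet assumptions, but have so far said less about these parameters. Forward positivity [11] bounds dimension-eight four-fermion operators [12], and a saturated bound excludes classes of heavy states [13]. However, the universal quark-lepton operators drop out of forward elastic quark-lepton scattering. Dimension-six sum rules need a stronger high-energy falloff, which vector exchange can violate [14].

In this work we derive the ultraviolet structure from the low-energy operators. We obtain three results.

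1. Universality at dimension eight fixes the form of the contact amplitudes to all orders, Eq. (10).
2. Without universality, all higher partial waves are bounded by the non-universal dimension-eight coefficients, Eq. (14).
3. The NC mass spectrum has no flat direction in the resulting parameter space, Eqs. (22) and (24).

We use the saturation idea of Ref. [13] and a finite-angle version of the crossing constraints of Ref. [15]. To our knowledge the three results are new.

Section II gives the assumptions and dispersion relations. Section III derives the first two results, and Sec. IV connects them to the oblique parameters. Section V derives the third. Section VI applies the constraints to the fit of Ref. [3], and Sec. VII summarizes. Two auxiliary statements are proved in the appendices.

## II. Amplitudes and assumptions

### A. Four-fermion form factor

As in Ref. [3], we neglect Yukawa couplings and loops of light fields. The heavy sector may be strongly coupled. We impose neither $C$, $P$ nor a flavor symmetry.

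We write all fermions as left-handed fields $(q,u^c,d^c,l,e^c)$, so that a fermion state is a vector in $\mathbb C^{15}\otimes\mathbb C^3$. The second factor is generation space. The twelve Hermitian gauge generators, including their couplings, are $T^A$. Their complex span is $\mathfrak g$.

Consider $a\bar b\to c\bar d$, with $t=(p_a-p_c)^2$ and $s+t+u=0$. After subtracting the photon, gluon, $Z$ and $W$ poles with their physical residues, we write the remaining contact amplitude as

$$
\mathcal A=-2u\,F_{ab;cd}(s,t),\qquad F_{ab;cd}(s,t)=F_{ac;bd}(t,s)=F_{dc;ba}(s,t). \tag{1}
$$

The two identities express Fermi statistics. For orientation, a vector of squared mass $\mu$ and coupling matrix $T$ contributes $T_{cd}T_{ba}/(\mu-s)+T_{bd}T_{ca}/(\mu-t)$ to $F$.

We assume the following.

- **(A1) Analyticity and gap.** $F$ is analytic when none of $s,t,u$ lies in $[M^2,\infty)$.
- **(A2) Unitarity.** Its discontinuities are sums over states of positive norm.
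- **(A3) Regge bound.** At fixed $s$ or fixed $t$ in $(-M^2/2,0]$, $\mathcal A$ obeys a twice-subtracted dispersion relation. Hence $F$ needs one subtraction.
- **(A4) Fixed-angle bound.** $\mathcal A/s\to0$ for $s\to i\infty$ at fixed $t/s\in(-1,0)$.

The first three are the usual inputs of positivity bounds. The fourth says that the ultraviolet theory stops the growth of contact interactions at fixed angle. It allows both scalar and vector exchange, so by itself it fixes no sign. For $F$ we use it only to determine the constant term.

The operators $\psi^4D^2$ generate the terms of $F$ linear in $s$ and $t$. We call a theory *universal at dimension eight* if these terms are

$$
F^{\rm lin}_{ab;cd}=a_{AB}\left(s\,T^A_{cd}T^B_{ba}+t\,T^A_{bd}T^B_{ca}\right) \tag{2}
$$

for some symmetric matrix $a_{AB}$, of any signature. Every USMEFT satisfies Eq. (2), double insertions included. Indeed, in the bosonic basis the only tree diagrams are gauge-boson exchanges with corrected propagators. We assume nothing about the other Taylor coefficients of $F$.

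### B. Dispersion relations

Label the heavy states by $i$, with squared mass $\mu_i\ge M^2$ and angular momentum $J_i$. Sums over $i$ include integrals over the continuum, and we drop the index on $\mu$ and $J$.

A state couples to $a\bar b$ through a matrix $(m_i)_{ba}$, which requires $J\ge1$. It couples to a fermion pair through a bilinear form $n_i(a,d)=(-1)^Jn_i(d,a)$. The respective angular functions are $d^J_{11}(x)\equiv\frac12(1+x)p_J(x)$ and the Legendre polynomial $P_J(x)$. Note that $p_1=1$ and $p_J(1)=1$.

With $x_t=1+2t/\mu$, the fixed-$t$ dispersion relation is

$$
F_{ab;cd}(s,t)-F_{ab;cd}(0,t)=s\sum_i\left[\frac{(m_i^\dagger)_{cd}(m_i)_{ba}\,p_J(x_t)}{\mu(\mu-s)}+\frac{n_i(a,d)\,n_i(c,b)^*P_J(x_t)}{(\mu+t)(\mu+s+t)}\right]. \tag{3}
$$

For unit vectors $\alpha,\beta$, let $F(s,t)$ denote the form factor for $\alpha\bar\alpha\to\beta\bar\beta$, and define

$$
\sigma_i=(\beta^\dagger m_i\beta)^*(\alpha^\dagger m_i\alpha),\qquad \tau_i=|\beta^\dagger m_i\alpha|^2,\qquad \nu_i=|n_i(\alpha,\beta)|^2 .
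$$

The angular dependence of $F$ is measured by $N(s,t)=F(s,t)-F(s,0)$. Crossing Eq. (3) gives, at fixed $s$,

$$
N(s,t)=t\sum_i\left[\frac{\tau_i\,p_J(x_s)}{\mu(\mu-t)}+\frac{\nu_i\,P_J(x_s)}{(\mu+s)(\mu+s+t)}\right]. \tag{4}
$$

Subtracting from Eq. (3) its value at $t=0$ gives, at fixed $t$,

$$
N(s,t)-N(0,t)=-s\sum_i\frac{\sigma_i[1-p_J(x_t)]}{\mu(\mu-s)}
+s\sum_i(-1)^J\nu_i\left[\frac{P_J(x_t)}{(\mu+t)(\mu+s+t)}-\frac1{\mu(\mu+s)}\right]. \tag{5}
$$

Equation (4) contains the familiar forward sum rule [11,12],

$$
\epsilon(\alpha,\beta)\equiv\partial_tF(0,0)=\sum_i\frac{\tau_i+\nu_i}{\mu^2}. \tag{6}
$$

Both representations hold at $s=t\in(-M^2/2,0)$. Equating them there yields the crossing sum rule

$$
\sum_i\omega_i(\sigma_i-\tau_i)=2\sum_{J\ \rm odd}\nu_i\left[\frac1{\mu(\mu+t)}-\frac{P_J(x_t)}{(\mu+t)(\mu+2t)}\right],
\qquad \omega_i=\frac{1-p_J(x_t)}{\mu(\mu-t)}. \tag{7}
$$

Appendix B shows that

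$$
\omega_i=0\quad(J=1),\qquad 0<\omega_i\le 2/\mu^2\quad(J\ge2). \tag{8}
$$

The angular functions are bounded in the range used. The finiteness of Eq. (6) for all $\alpha,\beta$ therefore makes all these sums absolutely convergent.

## III. Corrections to the Drell-Yan amplitudes

We call $(\alpha,\beta)$ a *null pair* if $\beta^\dagger T^A\alpha=0$ for all $A$. A quark and a lepton form a null pair, as do any two states that are orthogonal in generation space. Define

$$
\bar\epsilon=\max_{\rm null\ pairs}\epsilon(\alpha,\beta).
$$

This number depends only on the linear terms of $F$.

### A. Universal dimension-eight operators

Equation (2) gives $\epsilon=a_{AB}(\alpha^\dagger T^A\beta)(\beta^\dagger T^B\alpha)$, and so $\bar\epsilon=0$. Every term in Eq. (6) is non-negative. Hence

$$
n_i(\alpha,\beta)=0,\qquad \beta^\dagger m_i\alpha=0\qquad\text{for all null pairs.} \tag{9}
$$

Finitely many of these linear conditions imply the rest, so in the continuum they hold simultaneously almost everywhere. We extract their consequences in four steps.

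*No state couples to two fermions.* Fix $x,y\in\mathbb C^{15}$ and set $n_{jk}=n_i(x\otimes e_j,y\otimes e_k)$. The pair $(x\otimes v,y\otimes w)$ is null whenever $w^\dagger v=0$. For $j\ne k$, choose $(v,w)$ to be

$$
(e_j,e_k),\qquad (e_j+e_k,\ e_j-e_k),\qquad (e_j+ie_k,\ e_j-ie_k).
$$

These give $n_{jk}=0$, then $n_{jj}-n_{kk}=0$, then $n_{jj}+n_{kk}=0$. Thus $n_i=0$.

*All states couple through gauge currents.* By Eq. (9), $m_i\alpha$ is orthogonal to every vector orthogonal to all the $T^A\alpha$. Hence $m_i\alpha\in\mathfrak g\alpha$ for each $\alpha$. Appendix A shows that this forces $m_i=c_{iA}T^A$, with $c_{iA}$ independent of $\alpha$.

*All states have spin one.* Let $\alpha$ be any first-generation state and $\beta$ its copy in the second generation. Then $\tau_i=\nu_i=0$ and $\sigma_i=|\alpha^\dagger m_i\alpha|^2$. Equation (7) becomes

$$
\sum_i\omega_i|\alpha^\dagger m_i\alpha|^2=0 .
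$$

By Eq. (8), $\alpha^\dagger m_i\alpha=0$ when $J\ge2$. Since $\alpha$ is an arbitrary complex vector and $m_i$ acts identically on all generations, $m_i=0$ for $J\ge2$.

Now define the positive semidefinite measure $d\rho_{AB}=\sum_ic_{iA}^*c_{iB}\,\delta(\mu-\mu_i)\,d\mu$. It is symmetric by Eq. (1), and hence real. Equation (3), its crossed version and analytic continuation give

$$
F_{ab;cd}(s,t)=F_{ab;cd}(0,0)+\widetilde\Phi_{AB}(s)T^A_{cd}T^B_{ba}+\widetilde\Phi_{AB}(t)T^A_{bd}T^B_{ca},\qquad
\widetilde\Phi(s)=\int\frac{s\,d\rho(\mu)}{\mu(\mu-s)} .
$$

*The constant term is fixed too.* For the same pair $(\alpha,\beta)$ we have $F=F(0,0)+v^T\widetilde\Phi(s)v$, with real $v^A=\alpha^\dagger T^A\alpha$. At $s=iR$,

$$
{\rm Re}\,F={\rm Re}\,F(0,0)-\int\frac{v^Td\rho\,v}{\mu}\,\frac{R^2}{\mu^2+R^2}.
$$

By (A4) and monotone convergence, $\int v^Td\rho\,v/\mu$ is finite. The vectors $v$ span $\mathbb R^{12}$ because the $T^A$ are linearly independent, so $\int d\rho/\mu$ is finite.

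Dominated convergence then gives $\widetilde\Phi\to-\int d\rho/\mu$ along the imaginary axis. Applying (A4) to arbitrary indices now determines $F_{ab;cd}(0,0)$.

In summary, **under (A1)–(A4), a theory that is universal at dimension eight has the all-orders form factor**

$$
\boxed{F_{ab;cd}(s,t)=\Phi_{AB}(s)\,T^A_{cd}T^B_{ba}+\Phi_{AB}(t)\,T^A_{bd}T^B_{ca},\qquad
\Phi(s)=\int_{M^2}^\infty\frac{d\rho(\mu)}{\mu-s},\quad d\rho\succeq0.} \tag{10}
$$

Conversely, any real symmetric $d\rho\succeq0$ with finite $\int d\rho/\mu$ defines a form factor satisfying (A1)–(A4) and Eq. (2). The characterization is therefore complete. It also shows that $\bar\epsilon=0$ is equivalent to Eq. (2).

Dimension six would not suffice as a hypothesis. Couple a vector and a scalar to the right-handed electron alone, with

$$
F\propto\frac1{M^2-s}+\frac1{M^2-t}-\frac2{M^2-u}.
$$

This satisfies (A1)–(A4) and has no dimension-six term, yet it is not universal.

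Equation (10) concerns only the contact amplitude. It does not constrain the residues at the $Z$ and $W$ poles.

### B. Departures from universality

We now drop Eq. (2) and (A4), so that $\bar\epsilon$ may be nonzero. This also covers non-universal $\mathcal O(v^2/\Lambda^6)$ corrections to the linear terms from operators with additional Higgs fields.

Set $y=-t/M^2<1/2$. Since $|P_J|\le1$, the bracket in Eq. (7) is at most $2/[\mu^2(1-2y)]$ in absolute value. Equations (6)–(8) then show that, for every null pair, $\sum_i\omega_i\sigma_i$ is real and

$$
\sum_i\omega_i\sigma_i\le\frac{4\bar\epsilon}{1-2y}. \tag{11}
$$

Let $f$ be a unit vector in one generation and $f'$ its copy in another. Write $m_f=f^\dagger m_if$. The states $f_\pm=(f\pm f')/\sqrt2$ form a null pair, and

$$
m_f-m_{f'}=f_-^\dagger m_if_++f_+^\dagger m_if_- .
$$

Equation (6) thus gives $\sum_i|m_f-m_{f'}|^2/\mu^2\le4\bar\epsilon$. Next use $|m_f|^2\le2\,{\rm Re}(m_{f'}^*m_f)+|m_f-m_{f'}|^2$, together with Eq. (11) for $(f,f')$ and Eq. (8):

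$$
\sum_i\omega_i|m_f|^2\le\frac{8\bar\epsilon}{1-2y}+8\bar\epsilon=16\,\bar\epsilon\,\frac{1-y}{1-2y}. \tag{12}
$$

Finally take $\alpha$ to be a quark and $\beta$ a lepton, each of definite generation. Consider physical kinematics with $0\le y\le r\equiv s/M^2<1/2$. There are three contributions to $N(s,t)$ in Eq. (5).

- By Eq. (4), $|N(0,t)|\le s\bar\epsilon/(1-r)$.
- Since $s+t\ge0$, the $\nu_i$ term is at most $2s\bar\epsilon/(1-r)$.
- For the $\sigma_i$ term, use $(\mu-t)/(\mu-s)\le(1+y)/(1-r)$, the Cauchy–Schwarz inequality and Eq. (12):

$$
s\sum_i\frac{|\sigma_i|\,[1-p_J(x_t)]}{\mu(\mu-s)}\le16\,s\bar\epsilon\,\frac{(1+y)(1-y)}{(1-r)(1-2y)}\le16\,s\bar\epsilon\,\frac{1+r}{1-2r}. \tag{13}
$$

Adding them, **under (A1)–(A3), every NC DY form factor obeys, at all physical angles,**

$$
\boxed{|F(s,t)-F(s,0)|\le19\,\bar\epsilon\,s\,\frac{M^2+s}{M^2-2s},\qquad 0<s<M^2/2.} \tag{14}
$$

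The polarization identity in the quark and lepton doublets gives the CC bound, with a constant four times larger.

A $t$-independent form factor is a pure $J=1$ wave. Equation (14) therefore bounds the total contribution of operators of every dimension to the higher waves, which produce the new angular structures of Ref. [16]. The bound does not involve the universal coefficients, however large they are.

We make no stability claim for $F(0,0)$. A very heavy non-universal state can shift it while contributing little to $\bar\epsilon$.

## IV. Parametrization in terms of oblique parameters

We return to universal theories and restrict $\Phi$ to its $(W^3,B)$ block. Define

$$
\mathbf W=M_W^2\Phi(0)=\begin{pmatrix}W&X\\X&Y\end{pmatrix},\qquad
\mathbf W'=M_W^4\Phi'(0)=\begin{pmatrix}W'&X'\\X'&Y'\end{pmatrix}. \tag{15}
$$

The matrix $-\Phi$ is the non-pole part of the propagator. At linear order in the Wilson coefficients, these parameters agree with those in Sec. IV of Ref. [3], up to shifts of $\mathbf W$ of order $\mathbf W'$. The shifts are below $10^{-6}$ in the region used in Sec. VI, and we neglect them.

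Equation (10) gives

$$
W,Y\ge0,\qquad X^2\le WY,\qquad 0\preceq\mathbf W'\preceq\frac{M_W^2}{M^2}\mathbf W. \tag{16}
$$

Let $z=s/M_W^2$ and $\Delta(s)=s\Phi(s)$. Expanding $s/(\mu-s)$ bounds all omitted orders for $0<s<M^2$:

$$
0\preceq\Delta(s)-z\mathbf W-z^2\mathbf W'\preceq\frac{s}{M^2-s}\,z^2\mathbf W'. \tag{17}
$$

Given a spectral representation, Eqs. (16) and (17) are the known inequalities of Refs. [7–9]. Equation (10) establishes them for every completion of the USMEFT that satisfies (A1)–(A4). In particular, they cannot be evaded by combining leptoquarks, scalars or higher-spin states to imitate universal operators of the opposite sign.

## V. Analysis framework

We consider the Born-level NC mass spectrum for $M_Z^2\ll s<M^2$. We neglect $M_Z^2/s$ and the vertex corrections, which do not grow with energy. We take $t_W^2\equiv\tan^2\theta_W=0.30$.

Each helicity amplitude is proportional to $v_q^T(1-\Delta)v_\ell$, where $v_f=(T_3^f,\,t_WY_f)$. Assume that the event selection is symmetric under exchange of the two lepton momenta. The distributions $(1\pm\cos\theta)^2$ then have equal acceptance, and the ratio to the Standard Model rate is

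$$
R(s)=\frac{{\rm Tr}[Q(1-\Delta)L(1-\Delta)]}{{\rm Tr}[QL]}, \tag{18}
$$

$$
L=\frac14\begin{pmatrix}1&t_W\\t_W&5t_W^2\end{pmatrix},\qquad
Q=\frac1{36}\begin{pmatrix}9&3ht_W\\3ht_W&(11+6h)t_W^2\end{pmatrix}.
$$

Here $L$ and $Q$ are the helicity sums of $v_fv_f^T$, and $(1+h)/2$ is the up-type fraction of the accepted $q\bar q$ luminosity. Parton densities and cuts enter only through the continuous function $h(s)\in[-1,1]$.

The interference is governed by $K=(QL+LQ)/2$. For $v=(a,b/t_W)$,

$$
k\equiv144\,v^TKv=(9+0.9h)a^2+(12.3+9.3h)ab+(16.5+12h)b^2, \tag{19}
$$

and $k_0\equiv144\,{\rm Tr}K=13.95+4.5h$. The form $k$ is positive definite at $h=\pm1$. Being affine in $h$, it is positive definite throughout.

### A. Interference term

A linear analysis with $Y$ as its only parameter measures

$$
Y_{\rm eff}(s)=\frac{{\rm Tr}[K\Delta(s)]}{zK_{22}}\ \ge\ Y+\kappa_XX+\kappa_WW, \tag{20}
$$

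where $\kappa_X=2K_{12}/K_{22}$ and $\kappa_W=K_{11}/K_{22}$. The inequality follows from $K\succ0$ and Eq. (17).

Now impose $X^2\le WY$. Minimizing the right side of Eq. (20) at fixed $Y$, $W$ or $X$ gives

$$
Y\le\frac{4\kappa_WY_{\rm eff}}{4\kappa_W-\kappa_X^2},\qquad
W\le\frac{4Y_{\rm eff}}{4\kappa_W-\kappa_X^2},\qquad
-\frac{Y_{\rm eff}}{2\sqrt{\kappa_W}-\kappa_X}\le X\le\frac{Y_{\rm eff}}{2\sqrt{\kappa_W}+\kappa_X}. \tag{21}
$$

| $h$ | $\kappa_X$ | $\kappa_W$ | $K_{22}/{\rm Tr}K$ | max $Y/Y_{\rm eff}$ | max $W/Y_{\rm eff}$ | range of $X/Y_{\rm eff}$ |
|---|---|---|---|---|---|---|
| $-1$ | 1.217 | 6.000 | 0.143 | 1.066 | 0.178 | $[-0.272,\,0.164]$ |
| $0$ | 1.361 | 1.818 | 0.355 | 1.342 | 0.738 | $[-0.749,\,0.246]$ |
| $1$ | 1.384 | 1.158 | 0.463 | 1.705 | 1.472 | $[-1.301,\,0.283]$ |

*Table I. Coefficients and bounds obtained from Eqs. (19) and (21).*

At fixed $\mathbf W$, the right side of Eq. (20) is a ratio of affine functions of $h$ with positive denominator. It is therefore monotonic, and the endpoints in Table I suffice. **For any parton densities and to all orders in $s/M^2$,**

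$$
\boxed{0\le Y\le1.71\,Y_{\rm eff},\qquad 0\le W\le1.48\,Y_{\rm eff},\qquad -1.31\,Y_{\rm eff}\le X\le0.29\,Y_{\rm eff}.} \tag{22}
$$

The same bounds hold for any average of $Y_{\rm eff}$ over masses below $M$ with non-negative weights. Up to rounding the constants are optimal. They are approached at $h=1$ by a single state far above the measured range.

### B. Full rate

The squared term in Eq. (18) can also be controlled. Put $D={\rm Tr}[K\Delta]/{\rm Tr}K$ and $\|\Delta\|^2={\rm Tr}[Q\Delta L\Delta]/{\rm Tr}K$, so that $R=1-2D+\|\Delta\|^2$. We now assume $h\ge0$, meaning that up-type quarks dominate the luminosity.

For $\Delta=vv^T$ we have $\|\Delta\|/D=\sqrt{k_0k_Lk_Q}/k$, where

$$
k_L=a^2+2ab+5b^2,\qquad k_Q=9a^2+6hab+(11+6h)b^2 .
$$

The quadratic form $5.2k-0.6k_0k_L-k_Q/0.6$ is affine in $h$. Its coefficients of $(a^2,ab,b^2)$ are $(23.43,47.22,25.62)$ at $h=0$ and $(25.41,80.18,64.52)$ at $h=1$. Both forms are positive definite. Hence

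$$
2\sqrt{k_0k_Lk_Q}\le0.6k_0k_L+k_Q/0.6\le5.2k,
$$

that is, $\|\Delta\|\le2.6D$. The triangle inequality extends this to every $\Delta\succeq0$, so

$$
1-2D\le R\le1-2D+7D^2. \tag{23}
$$

Suppose that $R\ge1-\delta$ throughout a window $s_1\le s\le s_2<M^2$, with $0\le\delta<1/7$. Suppose also that the interference is small at the lower edge, $D(s_1)<1/7$.

The continuous function $D$ cannot reach $1/7$, since that would imply $R\le6/7$. Equation (23) then gives $D(s_2)\le D_\delta\equiv(1-\sqrt{1-7\delta})/7\le\delta$. Finally, $D\ge z\,{\rm Tr}[K\mathbf W]/{\rm Tr}K$, and this ratio is again monotonic in $h$. The last two rows of Table I yield

$$
\boxed{Y\le3.8\,D_\delta\frac{M_W^2}{s_2},\qquad W\le3.2\,D_\delta\frac{M_W^2}{s_2},\qquad |X|\le2.9\,D_\delta\frac{M_W^2}{s_2}.} \tag{24}
$$

No power of $s/M^2$ has been dropped from either the amplitude or its square.

## VI. Results

Table I explains the flat direction of Ref. [3]. The coefficient $\kappa_X$ changes by less than 2% over $0\le h\le1$, so all mass bins measure nearly the same combination, $Y+1.37X$. As a check, the published intervals for $Y$ and $X$ have widths in the ratio $21.2/15.7=1.35$.

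This direction has $W=0$ and $X\ne0$, so Eq. (10) excludes it. Without that information, the dimension-eight parameters weaken the upper limit on $Y$ by a factor 35. For a non-negatively weighted linear measurement, Eq. (22) limits the loss to a factor 1.71, with all higher orders free.

We can also constrain the published fit directly. In its linear (Dim-6+Dim-8) version, $W\le2.1\times10^{-4}$ and $Y\le1.3\times10^{-2}$. Equation (16) then gives $|X|\le1.66\times10^{-3}$.

For the remaining parameters we use Appendix B of Ref. [3]. Absorbing the powers of $v/\Lambda$ into the coefficients and dropping the negligible $W',Y'$ terms,

$$
\widehat S=\frac{\bar c_{BW}}{t_W}+W+Y-\frac{1+t_W^2}{t_W}X,\qquad
\widehat T=-\frac{\bar c_{\Phi,1}}2+t_W^2Y-2t_WX,\qquad
\widehat U=\bar c^{(3)}_{W^2H^4}-2t_WX .
$$

In units of $10^{-3}$, the published ranges of these three coefficients are $[-0.93,0.91]$, $[-4.6,2.7]$ and $[-1.4,2.0]$. Extremizing over them subject to Eq. (16) gives Table II.

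| Parameter | Unit | 95% CL range of Ref. [3] | With Eq. (16) | Reduction in width |
|---|---|---|---|---|
| $\widehat S$ | $10^{-3}$ | $[-23,\,36]$ | $[-1.8,\,19]$ | 2.8 |
| $\widehat T$ | $10^{-3}$ | $[-9.0,\,15]$ | $[-1.6,\,8.1]$ | 2.5 |
| $\widehat U$ | $10^{-3}$ | $[-7.7,\,12]$ | $[-3.3,\,3.9]$ | 2.7 |
| $W$ | $10^{-4}$ | $[-1.3,\,2.1]$ | $[0,\,2.1]$ | 1.6 |
| $Y$ | $10^{-3}$ | $[-8.2,\,13]$ | $[0,\,13]$ | 1.6 |
| $X$ | $10^{-3}$ | $[-9.4,\,6.3]$ | $[-1.7,\,1.7]$ | 4.6 |
| $W'$ | $10^{-7}$ | $[-3.0,\,1.3]$ | $[0,\,1.3]$ | 3.3 |
| $Y'$ | $10^{-7}$ | $[-12,\,2.0]$ | $[0,\,2.0]$ | 7.0 |

*Table II. Outer bounds on the part of the published $\Delta\chi^2$ region that satisfies Eq. (16). The $\Delta\chi^2$ is measured from the unconstrained minimum.*

In terms of Wilson coefficients, Eq. (16) requires

$$
\bar c_{2JW},\ \bar c_{2JB},\ c^{(2)}_{\psi^4D^2},\ c^{(3)}_{\psi^4D^2}\le0,\qquad
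\big(c^{(7)}_{\psi^4H^2}\big)^2\le16\,\bar c_{2JW}\,\bar c_{2JB}.
$$

The full $\mathcal O(\Lambda^{-4})$ fit has $\bar c_{2JW}\ge-1.0\times10^{-3}$ and $\bar c_{2JB}\ge-3.9\times10^{-2}$. Its range for $c^{(7)}_{\psi^4H^2}$ therefore shrinks from $[-0.11,0.093]$ to $[-0.025,0.025]$.

We have not refitted the data. These numbers use only the tabulated intervals and ignore their correlations. This is why the upper limit on $Y$ in Table II is unchanged. Converting Eqs. (22) and (24) into a new experimental limit on $Y$ requires the binned likelihood.

## VII. Summary

We have shown that universality of the two-derivative four-fermion operators determines the form of the contact amplitudes at every order. Forward positivity and the repetition of generations force all heavy states to couple through the gauge currents. Crossing then forces them to have spin one. When universality is violated, Eq. (14) bounds the higher partial waves linearly in the violation.

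The resulting positivity conditions exclude the flat direction found at $\mathcal O(\Lambda^{-4})$ and shorten all eight published intervals. They also give bounds on $W$, $Y$ and $X$ from the NC spectrum that need no truncation of the expansion.

These statements hold at tree level in the light fields. Light-field loops generate non-universal terms [17] and are not covered by our derivation.

## Appendix A: Matrices that act like gauge generators on every state

We show that $m\alpha\in\mathfrak g\alpha$ for all $\alpha$ implies $m\in\mathfrak g$. The method is the separating-vector argument from the theory of reflexive operator spaces [18].

In one generation, define a vector $\xi$ by

$$
e^c=1,\qquad u^c=(1,0,0)^T,\qquad d^c=(0,1,0)^T,\qquad l=0,\qquad q=\begin{pmatrix}1&0\\0&1\\0&0\end{pmatrix}.
$$

Let $G=(G_3,G_2,G_1)\in\mathfrak{sl}_3\oplus\mathfrak{sl}_2\oplus\mathbb C$ annihilate $\xi$. The $e^c$ component gives $G_1=0$. The conditions $G_3^Tu^c=G_3^Td^c=0$ remove the first two rows of $G_3$. Then $G_3q+qG_2^T=0$ gives $G_2=0$ and $(G_3)_{31}=(G_3)_{32}=0$. Tracelessness gives $G=0$.

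Let $\xi_j$ be the copy of $\xi$ in generation $j$. There is a unique $G\in\mathfrak g$ with $m\xi_1=G\xi_1$.

Take $\alpha$ with no first-generation component. Then $m\alpha\in\mathfrak g\alpha$ has none either. By hypothesis, $m(\xi_1+\alpha)=G'(\xi_1+\alpha)$ for some $G'\in\mathfrak g$. Its first-generation component gives $G'=G$, so $m\alpha=G\alpha$.

In particular $m\xi_2=G\xi_2$. Repeating the argument with $\xi_2$ shows that $m=G$ on the first generation as well.

## Appendix B: Bounds on the angular functions

From $|d^J_{11}|\le1$ we have $|p_J(x)|\le2/(1+x)$. With $\eta=-t/\mu<1/2$, this gives

$$
\mu^2\omega_i\le\frac{2-\eta}{1-\eta^2}\le2 .
$$

To complete Eq. (8), we show that $p_J(x)<1$ for $J\ge2$ and $0\le x<1$. We use

$$
d^J_{11}=P_J+\frac{(1-x)P_J'}{J(J+1)},\qquad p_J=P^{(0,2)}_{J-1}.
$$

For $J=2,3,4,5$, the quotient $(1-p_J)/(1-x)$ equals

$$
2,\qquad \tfrac54(3x+1),\qquad \tfrac14(28x^2+7x+1),\qquad \tfrac78(15x^3+3x^2-3x+1).
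$$

All four are positive for $x\ge0$.

For $2/3\le x<1$, set $\lambda=(J-1)(J+2)$ and $g=p_J^2+(1-x^2)p_J'^2/\lambda$. The Jacobi equation gives $g'=2(3x-2)p_J'^2/\lambda$. Thus $p_J^2\le g<g(1)=1$.

There remains $J\ge6$ with $0\le x=\cos\theta\le2/3$. Bernstein's inequality states that $|P_J|<\sqrt{2/(\pi J\sin\theta)}$ [19]. The function $P_J^2+(1-x^2)P_J'^2/[J(J+1)]$ has derivative $2xP_J'^2/[J(J+1)]$, so it is at most 1 on $[0,1]$. Therefore

$$
d^J_{11}<\sqrt{\frac{2}{\pi J\sin\theta}}+\frac{\tan(\theta/2)}{\sqrt{J(J+1)}}<\frac{0.481}{\sqrt{\sin\theta}}<\frac{1+x}{2}.
$$

The last step uses $(1+x)^5(1-x)\ge1$ on $[0,2/3]$. This holds at both endpoints, and the logarithm of the left side is concave.
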